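\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Regret and redundancy of convex classes\\ on countably infinite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an infinite alphabet, a class of memoryless sources may have logarithmic minimax redundancy and infinite minimax regret. We show that convexity rules out such a gap, up to a sharp threshold. For every convex class, the minimax regret at length $n$ is at most a universal constant times $\sum_{i\ge0}2^{-i/3}R^+_{2^in}$, where $R^+_t$ is the minimax redundancy at length $t$. No envelope, bracketing or likelihood ratio condition is needed, and the redundancies may be replaced by a quantity built from Hellinger covering numbers alone. Regret, redundancy and Hellinger complexity therefore have the same order when the redundancy grows regularly with an exponent below $1/3$. They are asymptotically equivalent when it varies slowly. The exponent cannot be improved: we give a convex class with redundancy $O(n^{1/3})$ and infinite regret. We also show that Hellinger entropy controls the redundancy of convex classes at every exponent below $1$, and that below the threshold it controls maximum likelihood estimation without brackets.
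\end{abstract}

\noindent{\bf keywords:} \textsc{nml}; countable alphabets; redundancy; regret; convex classes; metric entropy.

\section{Introduction}

A universal code can be judged by its average excess length under the worst source, or by its excess length on the worst string. This paper compares the two criteria for memoryless sources on the alphabet $\X=\{1,2,\ldots\}$. This is the setting of Boucheron, Garivier and Gassiat (2009), henceforth BGG.

We identify a memoryless source with its marginal probability mass function $p$, and we write $p^n(\mathbf x)=\prod_{t\le n}p(x_t)$. Logarithms are natural, and $D(\cdot,\cdot)$ is relative entropy. The \emph{minimax redundancy} and the \emph{minimax regret} of a class $\Lambda$ are
\[
R^+(\Lambda^n)=\inf_{Q}\sup_{p\in\Lambda}D(p^n,Q),\qquad
R^*(\Lambda^n)=\inf_{Q}\sup_{p\in\Lambda}\sup_{\mathbf x\in\X^n}\log\frac{p^n(\mathbf x)}{Q(\mathbf x)},
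\]
where $Q$ ranges over the probability distributions on $\X^n$. Clearly $R^+\le R^*$. The following facts are used throughout. The first is due to Shtarkov (1987), the second is the redundancy--capacity theorem (see Haussler, 1997), and the third consists of Propositions 3--5 of BGG.

\begin{prop}\label{prop:known}
Let $\Lambda$ be a class of memoryless sources, and let $\hat p(\mathbf x)=\sup_{p\in\Lambda}p^n(\mathbf x)$.
\begin{enumerate}
\item $R^*(\Lambda^n)=\log\sum_{\mathbf x\in\X^n}\hat p(\mathbf x)$.
\item For every prior on $\Lambda$, the mutual information $I(p;X_{1:n})$ is at most $R^+(\Lambda^n)$. Its supremum over finitely supported priors equals $R^+(\Lambda^n)$.
\item Both $R^+(\Lambda^n)$ and $R^*(\Lambda^n)$ are non-decreasing and sub-additive in $n$. The regret is finite if and only if $\sum_{x\in\X}\hat p(x)<\infty$.
\end{enumerate}
\end{prop}

For the class of all memoryless sources on $m$ letters, both quantities equal $\frac{m-1}2\log n+O(1)$ (Xie and Barron, 1997, 2000). Drmota and Szpankowski (2004) discuss how general this agreement might be. On infinite alphabets it can fail completely, since BGG exhibit classes with finite redundancy and infinite regret. They also prove that the two quantities are finite together for \emph{envelope classes}, those of the form $\{p:p\le f\}$. For regularly varying envelopes the two have the same order, and for slowly varying ones they are equivalent (Bontemps, 2011; Acharya et al., 2014; Ben-Hamou et al., 2016). These are results about boxes, in which the letters can be treated one at a time.

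For general classes, the two criteria have been studied with different tools. Hellinger covering numbers bound the redundancy from below. They bound it from above if relative entropy is controlled by the Hellinger distance, or, under a moment condition, up to a logarithmic factor (Haussler and Opper, 1997; Yang and Barron, 1999). Upper bounds on the regret use stronger entropies, either uniform or sequential (Opper and Haussler, 1999; Cesa-Bianchi and Lugosi, 2001; Bilodeau et al., 2020; Jia et al., 2025). For Gaussian location models, Mourtada (2023) characterizes the regret by covering numbers and local Gaussian widths. On a countable alphabet, the regret depends on letters too rare for the Hellinger distance to notice. BGG point out, in a remark on their Theorem 4, that their regret bounds and the Hellinger theory cannot readily be linked.

We show that one structural assumption provides the link.

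\begin{dfn}
A class $\Lambda$ of memoryless sources is \emph{convex} if its set of marginals is convex.
\end{dfn}

Envelope classes are convex. So are classes defined by moment, tail or monotonicity constraints, and all nonparametric mixture models. The set $\{p^n:p\in\Lambda\}$ is not assumed to be convex. We address three questions about such classes.
\begin{enumerate}
\item Does a small redundancy force a small regret?
\item Are both determined by Hellinger entropy, with no side condition?
\item At which rate of growth does the agreement break down?
\end{enumerate}

Section~\ref{sec:props} collects the general properties we need. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}: every convex class satisfies
\[
R^*(\Lambda^n)\le C\sum_{i\ge0}2^{-i/3}R^+(\Lambda^{2^in}).
\]
Section~\ref{sec:hell} answers the second question and derives equality of orders and asymptotic equivalence (Corollary~\ref{cor:equiv}). Section~\ref{sec:ex} shows that neither convexity nor the exponent $1/3$ can be dispensed with. Section~\ref{sec:mle} applies the results to maximum likelihood estimation. Two computations are deferred to the appendices. The letter $C$ denotes universal constants, whose value may change from line to line.

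\section{Structural properties of convex classes}\label{sec:props}

Let $h^2(p,q)=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$. Let $N(\epsilon)$ be the least number of sets of $h$-diameter at most $\epsilon$ needed to cover $\Lambda$. Since $h^2$ is jointly convex, a set and its convex hull have the same diameter. When $\Lambda$ is convex, the covering sets may therefore be taken to be convex subsets of $\Lambda$.

\begin{dfn}
The \emph{Hellinger complexity} of $\Lambda$ is
\[
\Hc(t)=\Hc_\Lambda(t)=\inf_{\epsilon>0}\left\{\log N(\epsilon)+t\epsilon^2\right\}.
\]
\end{dfn}

The function $\Hc$ is non-decreasing. If $\log N(\epsilon)\asymp\epsilon^{-s}$, then $\Hc(t)\asymp t^{s/(s+2)}$, so the exponent $1/3$ corresponds to $s=1$.

Mixing codes with equal weights shows that if $\Lambda=K_1\cup\cdots\cup K_N$, then
\begin{equation}\label{eq:union}
R(\Lambda^n)\le\log N+\max_iR(K_i^n)\qquad\text{for }R=R^+\text{ and }R=R^*.
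\end{equation}
The next proposition rewrites a lower bound of Haussler and Opper. It does not need convexity.

\begin{prop}\label{prop:ho}
For all integers $n,L\ge1$, we have $\Hc(n)\le(1+8/L)\left(R^+(\Lambda^{Ln})+1\right)$.
\end{prop}

\begin{IEEEproof}
Let $t=Ln$, and assume that $R^+(\Lambda^t)$ is finite. For every finite $M\le N(\epsilon)$, the class contains $M$ points at mutual distances above $\epsilon/2$. Under the uniform prior on these points, the lower bound in Theorem 1 of Haussler and Opper (1997) gives
\[
I(p;X_{1:t})\ge-\log\left(M^{-1}+(1-\epsilon^2/8)^t\right).
\]
Hence $R^+(\Lambda^t)\ge\min\{\log N(\epsilon),t\epsilon^2/8\}-\log2$. The choice $\epsilon^2=8(R^+(\Lambda^t)+1)/t$ forces $\log N(\epsilon)\le R^+(\Lambda^t)+1$, and the claim follows.
\end{IEEEproof}

Our constants do not depend on the size of the alphabet, so we may work with finite alphabets.

\begin{prop}\label{prop:finite}
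Let $\Lambda$ be convex. There are compact convex classes $\Lambda_k$ of positive probability vectors on $\{1,\ldots,k\}$ such that, for all $n$,
\[
R^+(\Lambda_k^n)\le R^+(\Lambda^n),\qquad\Hc_{\Lambda_k}\le\Hc_\Lambda,\qquad
\liminf_kR(\Lambda_k^n)\ge R(\Lambda^n)\quad\text{for }R=R^+,R^*.
\]
\end{prop}

\begin{IEEEproof}
Consider the channel that maps $x$ to $x\wedge k$ and then, with probability $1/k$, replaces the result by a uniform letter of $\{1,\ldots,k\}$. Let $\Lambda_k$ be the closure of the image of $\Lambda$. The first two claims follow from data processing, and they are not affected by taking the closure. The image of each $p$ converges to $p$ in total variation. The last claim then follows from Fatou's lemma for $R^*$. For $R^*$ replaced by $R^+$, it follows from lower semicontinuity of the mutual information under a finitely supported prior.
\end{IEEEproof}

\begin{rem}
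The alphabet enters Sections~\ref{sec:main} and~\ref{sec:hell} only through this reduction. Their results extend to dominated convex classes of densities on any measurable space, with $\hat p$ understood as an essential supremum. Indeed, for finitely many densities, both the Shtarkov integral and the mutual information are limits along finite partitions.
\end{rem}

The last proposition bounds a Shtarkov sum weighted by a Gaussian window. It involves second moments only, however heavy the tails of the likelihood ratios may be. For a positive vector $\mu$, write $|f|_\mu^2=\sum_a|f(a)|^2/\mu(a)$.

\begin{prop}\label{prop:window}
On a finite alphabet, let $c$ be a probability vector and $\mu$ a positive vector. Let $\phi_1,\ldots,\phi_d$ be real vectors, each summing to zero. Assume that they are orthogonal for $|\cdot|_\mu$ and that $b_i=|\phi_i|^2_\mu\le1/(2n)$. Put $p_z=c+\sum_iz_i\phi_i$. Then
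\[
\log\sum_{\mathbf x}\sup_{z\in\R^d}\,|p_z^n(\mathbf x)|\,e^{-|z|^2/2}\le n\sum_ib_i+n|c-\mu|^2_\mu .
\]
\end{prop}

The proof is given in Appendix~\ref{app:window}.

\section{Regret and redundancy of convex classes}\label{sec:main}

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that, for every convex class $\Lambda$ of memoryless sources and every $n\ge1$,
\[
R^*(\Lambda^n)\le C\sum_{i\ge0}2^{-i/3}R^+(\Lambda^{2^in}).
\]
\end{thm}

Together with Proposition~\ref{prop:known}, this gives a counterpart of Theorem 3 of BGG for all convex classes.

\begin{cor}
If $\Lambda$ is convex and $\sum_nn^{-4/3}R^+(\Lambda^n)<\infty$, then $\Lambda$ has finite regret, and so it lies under a summable envelope. If $R^+(\Lambda^n)=O(n^\alpha)$ for some $\alpha<1/3$, then $R^*(\Lambda^n)=O(n^\alpha)$.
\end{cor}

\begin{rem}
The inequality has no additive constant. The terms with $i\ge1$ are needed: Section~\ref{sec:ex} shows that the regret at length $n$ depends on features of the class that affect the redundancy only at much greater lengths.
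\end{rem}

The proof is organized around the law of the maximum likelihood estimator under the Normalized Maximum Likelihood (\textsc{nml}) distribution. We tilt this law so as to make its covariance small, and we pay for the tilt in relative entropy. Proposition~\ref{prop:window} bounds the regret by the optimal total cost. At the optimum, a weak Gaussian observation cannot shrink the covariance much. The posterior mean then has to move in many directions. By convexity this posterior mean is a source of the class, so its law is a prior, and this prior witnesses a large redundancy.

\begin{rem}
Two ingredients come from high-dimensional probability. Decomposing a measure through a Gaussian observation of small information is due to Eldan (2020); see also El Alaoui and Montanari (2022). Lower bounds on volumes from the Jacobian of the gradient of a log-Laplace transform appear in Klartag (2006) and Klartag and Milman (2012). The value $1/3$ was suggested by the regular $M$-ellipsoids of Pisier (1989). No result from these works is needed below.
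\end{rem}

By Proposition~\ref{prop:finite}, we may assume that $\Lambda$ is a compact convex set of positive probability vectors on $\{1,\ldots,k\}$. Fix $n$, and let $\ell\ge2n$ be an integer to be chosen later. Write $r(t)=R^+(\Lambda^t)$ and $S=\sum_{\mathbf x\in\X^n}\hat p(\mathbf x)$. For each $\mathbf x$, choose a maximizer $\hat\theta(\mathbf x)\in\Lambda$ of the likelihood, and set
\[
\pi(p)=\frac1S\sum_{\mathbf x:\,\hat\theta(\mathbf x)=p}p^n(\mathbf x).
\]
This is a finitely supported probability distribution on $\Lambda$.

We extend relative entropy to positive vectors $\mu$ by
\[
D(p,\mu)=\sum_a\Big[p(a)\log\frac{p(a)}{\mu(a)}-p(a)+\mu(a)\Big].
\]
For a probability $\nu$ on the support of $\pi$ and a vector-valued function $Z$ of $p$, put
\[
\|Z\|_\nu=\tr\left(\Cov_\nu(Z)^{1/2}\right).
\]
This is the nuclear norm of the matrix with columns $\sqrt{\nu(p)}\,(Z(p)-\E_\nu Z)$. It is therefore a seminorm in $Z$, and it does not increase when a contraction is applied to $Z$. Let $\nu_Y$ be the posterior law of $p\sim\nu$ given an observation $Y$. Since $A\mapsto\tr A^{1/2}$ is concave and increasing on positive semidefinite matrices,
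\begin{equation}\label{eq:jensen}
\E\|Z\|_{\nu_Y}\le\|Z\|_\nu .
\end{equation}

For $\tau\ge0$, define
\begin{equation}\label{eq:V}
V(\tau)=\min_{\nu,\,\mu}\Big\{D(\nu,\pi)+\ell\,\E_\nu D(p,\mu)+\tau\big\|p/\sqrt\mu\big\|_\nu\Big\},
\end{equation}
where $\mu$ ranges over $(0,\infty)^k$. The minimum is attained, because the objective is continuous and tends to infinity when a coordinate of $\mu$ tends to $0$ or $\infty$.

In the next three lemmas, $\tau>0$, the pair $(\nu,\mu)$ is a minimizer, and $p\sim\nu$. We put
\[
c=\E_\nu p,\qquad\xi=\tau\,\frac{p-c}{\sqrt\mu},\qquad U=\Cov_\nu(\xi)^{1/2}.
\]
The last term in \eqref{eq:V} is then $\tr U$. Let $u_1\ge u_2\ge\cdots$ be the eigenvalues of $U$, with orthonormal eigenvectors $v_1,v_2,\ldots$. When $u_j>0$ and $s>0$, define
\begin{equation}\label{eq:obs}
\zeta=\big(\langle\xi,v_i\rangle/u_i\big)_{i\le j},\qquad Y=\sqrt s\,\zeta+G,\qquad\Gamma_Y=\Cov(\zeta\mid Y),
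\end{equation}
where $G$ is an independent standard Gaussian vector in $\R^j$. The vector $\zeta$ is centered and has identity covariance.

\begin{lem}\label{lem:stable}
The minimizer has the following properties.
\begin{enumerate}
\item $c(a)\le\mu(a)$ for every letter $a$.
\item If $u_j>0$, then $u_j\big(j-\E\tr\Gamma_Y^{1/2}\big)\le sj/2$ for every $s>0$.
\item $u_1\le\min(1,\tau)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
1) Increasing $\mu(a)$ applies a contraction to $p/\sqrt\mu$, so it does not increase the last term of \eqref{eq:V}. The derivative of $\E_\nu D(p,\mu)$ with respect to $\mu(a)$ is $1-c(a)/\mu(a)$. This is negative if $\mu(a)<c(a)$, which would contradict optimality.

2) Compare the minimizer with the pair $(\nu_Y,\mu)$, and average over $Y$. We have $\E D(\nu_Y,\pi)=D(\nu,\pi)+I(p;Y)$, and the second term of \eqref{eq:V} is linear in $\nu$. Hence
\begin{equation}\label{eq:stab}
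\tr U\le I(p;Y)+\E\|\xi\|_{\nu_Y}.
\end{equation}
The Gaussian channel bound gives $I(p;Y)\le sj/2$.

Write $\xi=U\omega$, where $\omega$ takes values in the range of $U$ and has identity covariance there. Let $\Pi$ be the orthogonal projection onto the span of $v_1,\ldots,v_j$. Then $\xi=(U-u_j\Pi)\omega+u_j\Pi\omega$, and $U-u_j\Pi$ is positive semidefinite. By the triangle inequality and \eqref{eq:jensen},
\[
\E\|\xi\|_{\nu_Y}\le\tr(U-u_j\Pi)+u_j\,\E\tr\Gamma_Y^{1/2}.
\]
Inserting this in \eqref{eq:stab} proves the claim.

3) Assume $u_1>0$ and take $j=1$. The best linear estimator of $\zeta$ from $Y$ shows that $\E\Gamma_Y\le1/(1+s)$. By part 2, $u_1(1-(1+s)^{-1/2})\le s/2$. Letting $s\to0$ gives $u_1\le1$. Finally, by Jensen's inequality and part 1,
\[
u_1^2\le\tau^2\,\E_\nu\Big(\sum_ap(a)\frac{v_1(a)}{\sqrt{\mu(a)}}\Big)^2\le\tau^2\sum_ac(a)\frac{v_1(a)^2}{\mu(a)}\le\tau^2 .
\]
\end{IEEEproof}

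\begin{lem}\label{lem:regret}
$R^*(\Lambda^n)\le V(\sqrt{2n})$.
\end{lem}

\begin{IEEEproof}
Take $\tau=\sqrt{2n}$. For each $i$ with $u_i>0$, let $\phi_i=\tau^{-1}\sqrt{u_i}\,\sqrt\mu\,v_i$, where the product of vectors is taken coordinatewise. Each $\phi_i$ is a linear combination of the vectors $p-c$, so it sums to zero. The $\phi_i$ are orthogonal for $|\cdot|_\mu$. By Lemma~\ref{lem:stable}, $b_i=u_i/(2n)\le1/(2n)$.

Every $p$ in the support of $\nu$ equals $c+\sum_iz_i(p)\phi_i$, with $z_i(p)=\langle\xi,v_i\rangle/\sqrt{u_i}$. Note that $\E_\nu|z(p)|^2=\tr U$. By the definition of $\pi$ and Proposition~\ref{prop:window},
\[
S\sum_{p:\,\nu(p)>0}\pi(p)\,e^{-|z(p)|^2/2}\le\exp\Big(\tfrac12\tr U+n|c-\mu|^2_\mu\Big).
\]
By Jensen's inequality, the sum on the left is at least $\exp(-D(\nu,\pi)-\frac12\tr U)$. Therefore
\[
\log S\le D(\nu,\pi)+\tr U+n|c-\mu|_\mu^2 .
\]
The function $y\mapsto y\log(y/\mu(a))-y+\mu(a)$ vanishes at $\mu(a)$ together with its derivative, and its second derivative is at least $1/\mu(a)$ on $(0,\mu(a)]$. Since $c\le\mu$, this gives $|c-\mu|_\mu^2\le2D(c,\mu)\le2\,\E_\nu D(p,\mu)$. The lemma follows because $\ell\ge2n$.
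\end{IEEEproof}

The next lemma is the only place in this proof where the convexity of $\Lambda$ is used. Let $K_0=8\cdot10^4$.

\begin{lem}\label{lem:count}
If $u_j>0$ and $T$ is an integer with $T\ge K_0\tau^2/u_j^3$, then
\[
j\le\min\left\{r(T),\;TV(\tau)/\ell\right\}.
\]
\end{lem}

\begin{IEEEproof}
Use the observation \eqref{eq:obs} with $s=u_j/8\le1$. Lemma~\ref{lem:stable} gives $\E\tr\Gamma_Y^{1/2}\ge15j/16$. Also $\E\tr\Gamma_Y\le j$. Hence
\[
\E\tr\big(\Gamma_Y^{1/2}-\mathrm{Id}\big)^2\le j/8 .
\]
Each eigenvalue of $\Gamma_Y$ below $1/4$ contributes at least $1/4$ to this trace. So the expected number of eigenvalues of $\Gamma_Y$ that are at least $1/4$ is at least $j/2$.

Let $m(y)=\E[\zeta\mid Y=y]$. The posterior weights are proportional to $\nu(p)\exp(\sqrt s\langle y,\zeta\rangle-s|\zeta|^2/2)$, so the Jacobian matrix of $m$ at $y$ is $\sqrt s\,\Gamma_y$. Put $\rho=\sqrt s/100$ and $Z=m(Y)+\rho Y$. The map $y\mapsto m(y)+\rho y$ is the gradient of a smooth, strongly convex function, hence a diffeomorphism of $\R^j$. Write $\Ent$ for differential entropy. Since $\Ent(Y)\ge\Ent(G)$,
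\begin{equation}\label{eq:entZ}
\Ent(Z)=\Ent(Y)+\E\log\det\big(\sqrt s\,\Gamma_Y+\rho\,\mathrm{Id}\big)\ge\frac j2\log(2\pi e\rho^2)+\frac j2\log26 .
\end{equation}

Now let $\tilde p=\E[p\mid Y]$. \emph{By convexity, $\tilde p$ belongs to $\Lambda$.} Given $Y$, draw $X_1,\ldots,X_T$ independently from $\tilde p$. Define $\psi(a)\in\R^j$ by $\psi_i(a)=\tau v_i(a)/(u_i\sqrt{\mu(a)})$. Then $m(Y)=\sum_a(\tilde p(a)-c(a))\psi(a)$. The statistic
\[
\hat m=\frac1T\sum_{t\le T}\psi(X_t)-\sum_ac(a)\psi(a)
\]
has conditional mean $m(Y)$ given $Y$. Since $\E\tilde p=c\le\mu$,
\[
\E|\hat m-m(Y)|^2\le\frac1T\sum_ac(a)|\psi(a)|^2\le\frac{\tau^2j}{Tu_j^2}\le\rho^2j ,
\]
where the last step is the assumption on $T$. It follows that
\[
\E|Z-\hat m|^2=\E|\hat m-m(Y)|^2+\rho^2\,\E|Y|^2\le3\rho^2j .
\]
The Gaussian law maximizes entropy for a given second moment, so $\Ent(Z\mid X_{1:T})\le\frac j2\log(2\pi e\cdot3\rho^2)$. Together with \eqref{eq:entZ}, this gives
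\[
I(\tilde p;X_{1:T})=I(Y;X_{1:T})\ge I(Z;X_{1:T})\ge\frac j2\log\frac{26}3\ge j .
\]

The left-hand side is at most $r(T)$ by Proposition~\ref{prop:known}. It is also at most
\[
T\,\E D(\tilde p,c)\le T\,\E_\nu D(p,c)\le T\,\E_\nu D(p,\mu)\le TV(\tau)/\ell .
\]
Here we used convexity of $D$, and then the fact that $c$ minimizes $\E_\nu D(p,\cdot)$.
\end{IEEEproof}

We can now prove Theorem~\ref{thm:main}.

\begin{IEEEproof}
We first bound $V(0)$. Draw $p$ from $\pi$, and then $X_{1:\ell}$ from $p$. In \eqref{eq:V}, take for $\nu$ the posterior given $X_{1:\ell-1}$, and for $\mu$ its mean. Averaging over the sample gives
\begin{equation}\label{eq:V0}
V(0)\le I(p;X_{1:\ell-1})+\ell\,I(p;X_\ell\mid X_{1:\ell-1})\le2r(\ell),
\end{equation}
because the increments $I(p;X_t\mid X_{1:t-1})$ are non-increasing in $t$.

Let $\bar V=V(\sqrt{2n})$, which is finite, and let $J(T)=\min\{r(T),T\bar V/\ell\}$. Fix $0<\tau\le\sqrt{2n}$, so that $V(\tau)\le\bar V$. Put $a_i=(K_0\tau^2/2^i)^{1/3}$ for $i\ge0$. By Lemma~\ref{lem:count}, at most $J(2^i)$ eigenvalues of $U$ are greater than or equal to $a_i$. By Lemma~\ref{lem:stable}, all eigenvalues are at most $\min(1,\tau)\le\tau^{2/3}<a_0$. Sorting them into the intervals $[a_i,a_{i-1})$ gives
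\[
\tr U\le(2K_0\tau^2)^{1/3}\sum_{i\ge1}2^{-i/3}J(2^i).
\]

The function $V$ is a minimum of non-decreasing affine functions of $\tau$. It is therefore concave and continuous on $[0,\infty)$, and $V'(\tau)=\tau^{-1}\tr U$ wherever it is differentiable. Integrating from $0$ to $\sqrt{2n}$, we obtain
\[
\bar V\le V(0)+C_1n^{1/3}\sum_{i\ge1}2^{-i/3}J(2^i),\qquad C_1=\tfrac32(4K_0)^{1/3}.
\]
The terms with $2^i\le\ell$ contribute at most $3C_1(n/\ell)^{1/3}\bar V$. Choose $\ell=Ln$ with $L=\lceil(6C_1)^3\rceil$, so that this contribution is at most $\bar V/2$. By \eqref{eq:V0} and sub-additivity,
\[
\bar V\le4L\,r(n)+2C_1\sum_{i:\,2^i>n}(n/2^i)^{1/3}\,r(2^i).
\]
Each $2^i>n$ lies in exactly one interval $(2^{i'-1}n,2^{i'}n]$, and distinct values of $i$ give distinct values of $i'$. By monotonicity, the last sum is at most $2^{1/3}\sum_{i'\ge1}2^{-i'/3}r(2^{i'}n)$. Lemma~\ref{lem:regret} completes the proof.
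\end{IEEEproof}

\section{Hellinger entropy of convex classes}\label{sec:hell}

The usual obstacle to bounding redundancy by Hellinger entropy is that sources in a small Hellinger ball may have large, or infinite, relative entropy. In a convex class such sources can be averaged. Averaging caps the likelihood ratios and keeps most of the information.

\begin{thm}\label{thm:red}
Let $\Lambda$ be convex. For all integers $n\ge1$ and $L\ge2$,
\begin{equation}\label{eq:rec}
R^+(\Lambda^n)\le8L\,\Hc(n)+\frac2L\,R^+(\Lambda^{Ln}).
\end{equation}
Moreover, for every $\gamma<1$ there is a constant $C_\gamma$, depending only on $\gamma$, such that
\[
R^+(\Lambda^n)\le C_\gamma\sum_{i\ge0}2^{-\gamma i}\,\Hc(2^in).
\]
\end{thm}

\begin{IEEEproof}
Let $K\subset\Lambda$ have diameter at most $\epsilon$. Fix a finitely supported prior on $K$, and let $I_t$ be the mutual information between the source and $t$ of its letters. Draw $\theta=(p_1,\ldots,p_L)$ independently from this prior, and put $\bar p=L^{-1}\sum_lp_l\in\Lambda$. Given $\theta$, draw $Ln$ independent pairs $(A_t,X_t)$, with $A_t$ uniform on $\{1,\ldots,L\}$ and $X_t\sim p_{A_t}$. Write $A$ and $X$ for the two sequences.

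The number of occurrences of a given label is binomial with integer mean $n$. Its median is therefore $n$ (Kaas and Buhrman, 1980), and so
\[
I(\theta;A,X)\ge\frac L2\,I_n .
\]
On the other hand, given $\theta$, the sequence $X$ is memoryless with marginal $\bar p$. Hence $I(\theta;X)\le R^+(\Lambda^{Ln})$. Comparing the conditional law of the labels with the uniform law gives
\[
I(\theta;A\mid X)\le Ln\,\E\Big[\frac1L\sum_lD(p_l,\bar p)\Big].
\]
Since $p_l\le L\bar p$,
\[
D(p_l,\bar p)\le\sum_x\frac{(p_l(x)-\bar p(x))^2}{\bar p(x)}\le(1+\sqrt L)^2\,h^2(p_l,\bar p)\le4L\epsilon^2 .
\]
The chain rule now yields $I_n\le\frac2LR^+(\Lambda^{Ln})+8Ln\epsilon^2$. By Proposition~\ref{prop:known}, the same bound holds for $R^+(K^n)$. Inequality \eqref{eq:union} and optimization over $\epsilon$ give \eqref{eq:rec}.

For the second claim, Proposition~\ref{prop:finite} lets us assume that the alphabet is finite, so that $R^+(\Lambda^t)=O(\log t)$. Take $L=2^b$, where $b\ge2$ and $1-1/b\ge\gamma$. When \eqref{eq:rec} is iterated, the remainder $(2/L)^iR^+(\Lambda^{L^in})$ tends to zero. We obtain
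\[
R^+(\Lambda^n)\le8L\sum_{i\ge0}(2/L)^i\,\Hc(L^in),
\]
and $(2/L)^i\le2^{-\gamma bi}$.
\end{IEEEproof}

\begin{rem}
By Proposition~\ref{prop:ho} and Theorem~\ref{thm:red}, if a convex class has $\Hc(n)\asymp n^\alpha$ with $0<\alpha<1$, then $R^+(\Lambda^n)\asymp n^\alpha$. For convex classes with such growth, the side conditions and logarithmic factors of the classical upper bounds are unnecessary.
\end{rem}

Combining the two theorems bounds the regret by Hellinger covering numbers alone.

\begin{thm}\label{thm:hell}
There is a universal constant $C$ such that, for every convex class, every $n\ge1$ and every $L\in\{1,2,4,\ldots\}$,
\begin{equation}\label{eq:hell}
R^*(\Lambda^n)\le\Hc(Ln)+CL^{-1/3}\sum_{i\ge0}2^{-i/3}\,\Hc(2^iLn).
\end{equation}
\end{thm}

\begin{IEEEproof}
Insert Theorem~\ref{thm:red}, with $\gamma=1/2$, into Theorem~\ref{thm:main}. Since $\sum_{i+i'=l}2^{-i/3-i'/2}\le C2^{-l/3}$, every convex class $K$ satisfies
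\begin{equation}\label{eq:hell0}
R^*(K^n)\le C\sum_{i\ge0}2^{-i/3}\,\Hc_K(2^in).
\end{equation}
Let $H>\Hc(Ln)$, and choose $\epsilon$ with $\log N(\epsilon)+Ln\epsilon^2\le H$. Cover $\Lambda$ by $N(\epsilon)$ convex subsets $K$ of diameter at most $\epsilon$. Each satisfies $\Hc_K(t)\le\min\{\Hc(t),t\epsilon^2\}$. In \eqref{eq:hell0}, use the second bound when $2^i<L$. These terms add up to at most $CL^{2/3}n\epsilon^2\le CL^{-1/3}H$. Use the first bound for the other terms. Then apply \eqref{eq:union} and let $H$ decrease to $\Hc(Ln)$.
\end{IEEEproof}

\begin{cor}\label{cor:equiv}
Let $\Lambda$ be a convex class with more than one element. Let $\varrho(n)$ stand for either $R^+(\Lambda^n)$ or $\Hc(n)$, and assume that it is finite.
\begin{enumerate}
\item If $\limsup_n\varrho(2n)/\varrho(n)<2^{1/3}$, then $R^*(\Lambda^n)\asymp R^+(\Lambda^n)\asymp\Hc(n)$.
\item If $\varrho(2n)/\varrho(n)\to1$, then $R^*(\Lambda^n)\sim R^+(\Lambda^n)\sim\Hc(n)$.
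\end{enumerate}
\end{cor}

\begin{IEEEproof}
The class contains a segment, so $\Hc(n)\to\infty$. By Proposition~\ref{prop:ho}, $R^+(\Lambda^n)\to\infty$ as well, and $\Hc(n)=O(R^+(\Lambda^n))$.

1) The assumption gives $\sum_i2^{-i/3}\varrho(2^in)=O(\varrho(n))$. If $\varrho=\Hc$, the claim follows from \eqref{eq:hell0}. If $\varrho$ is the redundancy, Theorem~\ref{thm:main} gives $R^*(\Lambda^n)=O(\varrho(n))$. For large $n$ we also have $\varrho(8n)\le2\varrho(n)$, and \eqref{eq:rec} with $L=8$ gives $\varrho(n)\le128\,\Hc(n)$.

2) By part 1, all three quantities have the order of $\varrho(n)$. For each fixed power of two $L$, we have $\varrho(Ln)\sim\varrho(n)$. Proposition~\ref{prop:ho} and Theorem~\ref{thm:hell} give, for large $n$,
\[
\Hc(n)\le(1+8/L)\big(R^+(\Lambda^{Ln})+1\big),\qquad
R^+(\Lambda^n)\le R^*(\Lambda^n)\le\Hc(Ln)+C'L^{-1/3}\varrho(n),
\]
where $C'$ does not depend on $L$. All the quantities involved are non-decreasing in $n$. Divide by $\varrho(n)$, let $n\to\infty$, and then let $L\to\infty$.
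\end{IEEEproof}

\begin{rem}
Part 2 covers the rate $\frac{m-1}2\log n$ of finite alphabets and the rate of order $\log^2n$ of exponential envelopes. It shows that the first-order agreement between regret and redundancy in these examples follows from convexity and slow growth alone.
\end{rem}

\section{Examples of source classes}\label{sec:ex}

We first check that convexity cannot be dropped, using a class of the type introduced in Proposition 6 of BGG. Add a letter $0$ to the alphabet. For $k\ge1$, let $p_k$ put mass $1/(k+1)$ on the letter $k$ and the remaining mass on $0$. The envelope of this class is not summable, so its regret is infinite.

Its redundancy is $O(\log n)$. To see this, let $n\ge2$, $w(0)=1-1/n$ and $w(k)=1/(nk(k+1))$. For $k>n$,
\[
nD(p_k,w)\le2+\frac n{k+1}\log(nk)\le2+2\log n .
\]
The uniform mixture of $p_1^n,\ldots,p_n^n$ and $w^n$ therefore has maximal redundancy $O(\log n)$.

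The next theorem shows that the exponent $1/3$ is optimal among convex classes. The examples are moment classes observed through a heavy-tailed background.

\begin{thm}\label{thm:sharp}
Let $q(x)=\kappa/(x\log^2(x+1))$, where $\kappa$ makes $q$ a probability mass function on $\X$. For $0\le\eta<1$, let $\Lambda_\eta$ be the set of all $\frac12(q+w)$, where $w$ is a probability mass function with
\[
\sum_xw(x)\,x\log^{1+\eta}(x+1)\le1 .
\]
The class $\Lambda_\eta$ is convex and satisfies $R^+(\Lambda_\eta^n)=O(n^{1/3})$. Furthermore:
\begin{enumerate}
\item $R^*(\Lambda_0^n)=\infty$ for every $n$.
\item If $\eta>0$, then $R^*(\Lambda_\eta^n)$ is finite, and it is at least a positive constant times $n^{(1-\eta)/(2-\eta)}$ for large $n$.
\end{enumerate}
\end{thm}

\begin{rem}
By part 1, Theorem~\ref{thm:main} becomes false if $1/3$ is replaced by any larger exponent. By part 2, assuming that the regret is finite does not help: with redundancy $O(n^{1/3})$, the regret can exceed $n^\beta$ for any prescribed $\beta<1/2$. Envelope classes behave better, since their regret and redundancy have the same order for all power laws. That fact is special to boxes and is not implied by our results.
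\end{rem}

\begin{IEEEproof}
The redundancy bound is proved in Appendix~\ref{app:ex}. The point mass $\delta_1$ is an admissible $w$, and it leaves a slack of at least $1-\log2$ in the constraint. So the largest admissible value of $w(x)$ is of order $1/(x\log^{1+\eta}(x+1))$. This is summable if and only if $\eta>0$. Proposition~\ref{prop:known} gives part 1 and the finiteness in part 2.

For the lower bound, let $p_0=\frac12(q+\delta_1)$ and $m=\lfloor a\,n^{(1-\eta)/(2-\eta)}\rfloor$, where $a>0$ is small. There is a constant $c_1>0$ such that $p_0\{x\ge y\}\ge c_1/\log y$ for large $y$. Choose $y$ with $\log y=c_1n/(2m)$. Under $p_0^n$, with probability tending to one, at least $m$ positions of the string carry letters $x_1,\ldots,x_m\ge y$. For such a string, put
\[
w=\delta_1+\sum_{i\le m}q(x_i)\,(\delta_{x_i}-\delta_1).
\]
The left-hand side of the constraint is at most $\log2+\kappa m(\log y)^{\eta-1}$, which is below $1$ if $a$ is small enough. The source $p=\frac12(q+w)$ satisfies $p(x_i)\ge2p_0(x_i)$ for each $i$. The only letter whose probability decreases is $1$, and it loses at most $\kappa m/y=o(1/n)$. Hence $p^n/p_0^n\ge2^{m-1}$ on this string, for large $n$. Summing over these strings gives $R^*(\Lambda_\eta^n)\ge(m-2)\log2$.
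\end{IEEEproof}

\section{Maximum likelihood estimation}\label{sec:mle}

The classical rates for the maximum likelihood estimator are stated in terms of entropy with bracketing (Birg\'e and Massart, 1993; Wong and Shen, 1995). On a convex class below the threshold, plain covering numbers suffice.

\begin{thm}\label{thm:mle}
There is a universal constant $C$ with the following property. Let $\Lambda$ be convex, let $X_{1:n}$ be drawn from $p_0\in\Lambda$, and put $m=\sum_{i\ge0}2^{-i/3}\Hc(2^in)$. If $r>0$ and $nr^2\ge Cm$, then
\[
\Pr\big\{\exists\,p\in\Lambda:\ h(p,p_0)\ge r,\ p^n(X_{1:n})\ge p_0^n(X_{1:n})\big\}\le2e^{-nr^2/C}.
\]
\end{thm}

In particular, if $\log N(\epsilon)=O(\epsilon^{-s})$ with $s<1$, every maximum likelihood estimator converges in Hellinger distance at the rate $n^{-1/(2+s)}$. The proof applies \eqref{eq:hell0} to a class tilted by a robust test, in the manner of Birg\'e (1984).

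\begin{IEEEproof}
We may assume $0<m<\infty$. Choose $\epsilon$ with $\log N(\epsilon)+n\epsilon^2\le2m$. If $C\ge200$, then $\epsilon\le r/10$. Cover $\Lambda$ by $N(\epsilon)$ convex subsets of diameter at most $\epsilon$. Let $K$ be one of them that contains a point $q$ with $h(q,p_0)\ge r$.

Put $\varphi=(p_0-q)/(p_0+q)$, with $0/0=0$, and $\Delta=\sum_x(p_0+q)\varphi^2\ge r^2$. Then $\sum p_0\varphi=\Delta/2$ and $\sum q\varphi=-\Delta/2$. For $p\in K$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum(p-q)\varphi\Big|\le\epsilon\,(2\sqrt\Delta+\epsilon)\le\Delta/4 .
\]
Let $g=1+\varphi/4$. Since $1/g\le1-\varphi/4+\varphi^2/12$, we have
\[
\sum p_0/g\le1-\Delta/24,\qquad\sum pg\le1-\Delta/16\quad\text{for all }p\in K .
\]

By Markov's inequality, the event $\prod_tg(X_t)\le1$ has probability at most $e^{-n\Delta/24}$. Now consider the strings with $\prod_tg(x_t)>1$ and $\sup_{p\in K}p^n(\mathbf x)\ge p_0^n(\mathbf x)$. Their total probability is at most
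\[
\sum_{\mathbf x}\sup_{p\in K}\prod_tp(x_t)g(x_t)\le e^{-n\Delta/16}\exp R^*(K_g^n),\qquad
K_g=\Big\{pg\Big/\sum pg:\ p\in K\Big\}.
\]
The class $K_g$ is convex. Since $3/4\le g\le5/4$, the map from $K$ to $K_g$ multiplies $h^2$ by at most $5/3$. Hence $\Hc_{K_g}\le\frac53\Hc$, and \eqref{eq:hell0} gives $R^*(K_g^n)\le C_2m$ for a universal constant $C_2$.

Summing over the sets $K$ bounds the probability in the theorem by $2\exp((2+C_2)m-nr^2/24)$. This proves the claim when $C$ is large enough.
\end{IEEEproof}

\begin{rem}
We have made no attempt to optimize the constants. The regret bounds are attained by the \textsc{nml} code, and the proofs do not provide a computationally efficient substitute for it.
\end{rem}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em}
\item J. Acharya, A. Jafarpour, A. Orlitsky and A. T. Suresh (2014). Universal compression of envelope classes: tight characterization via Poisson sampling. arXiv:1405.7460.
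\item V. Bargmann (1961). On a Hilbert space of analytic functions and an associated integral transform, Part I. \emph{Comm. Pure Appl. Math.} 14.
\item A. Ben-Hamou, S. Boucheron and E. Gassiat (2016). Pattern coding meets censoring: (almost) adaptive coding on countable alphabets. arXiv:1608.08367.
\item B. Bilodeau, D. J. Foster and D. M. Roy (2020). Tight bounds on minimax regret under logarithmic loss via self-concordance. \emph{Proc. ICML}.
\item L. Birg\'e (1984). Sur un th\'eor\`eme de minimax et son application aux tests. \emph{Probab. Math. Statist.} 3.
\item L. Birg\'e and P. Massart (1993). Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields} 97.
\item D. Bontemps (2011). Universal coding on infinite alphabets: exponentially decreasing envelopes. \emph{IEEE Trans. Inform. Theory} 57.
\item S. Boucheron, A. Garivier and E. Gassiat (2009). Coding on countably infinite alphabets. \emph{IEEE Trans. Inform. Theory} 55. arXiv:0801.2456.
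\item N. Cesa-Bianchi and G. Lugosi (2001). Worst-case bounds for the logarithmic loss of predictors. \emph{Machine Learning} 43.
\item M. Drmota and W. Szpankowski (2004). Precise minimax redundancy and regret. \emph{IEEE Trans. Inform. Theory} 50.
\item A. El Alaoui and A. Montanari (2022). An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} 68.
\item R. Eldan (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176.
\item D. Haussler (1997). A general minimax result for relative entropy. \emph{IEEE Trans. Inform. Theory} 43.
\item D. Haussler and M. Opper (1997). Mutual information, metric entropy and cumulative relative entropy risk. \emph{Ann. Statist.} 25.
\item Z. Jia, Y. Polyanskiy and A. Rakhlin (2025). On the minimax regret of sequential probability assignment via square-root entropy. \emph{Proc. COLT}.
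\item R. Kaas and J. M. Buhrman (1980). Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica} 34.
\item B. Klartag (2006). On convex perturbations with a bounded isotropic constant. \emph{Geom. Funct. Anal.} 16.
\item B. Klartag and E. Milman (2012). Centroid bodies and the logarithmic Laplace transform: a unified approach. \emph{J. Funct. Anal.} 262.
\item J. Mourtada (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.
\item M. Opper and D. Haussler (1999). Worst case prediction over sequences under log loss. In \emph{The Mathematics of Information Coding, Extraction and Distribution}, Springer.
\item G. Pisier (1989). A new approach to several results of V. Milman. \emph{J. Reine Angew. Math.} 393.
\item Yu. M. Shtarkov (1987). Universal sequential coding of single messages. \emph{Problems Inform. Transmission} 23.
\item W. H. Wong and X. Shen (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23.
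\item Q. Xie and A. R. Barron (1997). Minimax redundancy for the class of memoryless sources. \emph{IEEE Trans. Inform. Theory} 43.
\item Q. Xie and A. R. Barron (2000). Asymptotic minimax regret for data compression, gambling, and prediction. \emph{IEEE Trans. Inform. Theory} 46.
\item Y. Yang and A. R. Barron (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.
\end{list}

\appendices

\section{Proof of Proposition~\ref{prop:window}}\label{app:window}

Let $Z_1,\ldots,Z_d$ be independent standard complex Gaussian variables, normalized by $\E|Z_i|^2=1$. The monomials $Z^\alpha$ are orthogonal, and $\E|Z^\alpha|^2=\alpha!$. For a polynomial $F(z)=\sum_\alpha f_\alpha z^\alpha$, the Cauchy--Schwarz inequality gives the pointwise bound of Bargmann (1961):
\[
|F(z)|^2\le\sum_\alpha|f_\alpha|^2\alpha!\;\sum_\alpha\frac{|z^\alpha|^2}{\alpha!}=e^{|z|^2}\,\E|F(Z)|^2 .
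\]
Apply it to $F(z)=p_z^n(\mathbf x)$ for each string $\mathbf x$. Let $\Sigma$ be the sum to be bounded, and let $M=\sum_a\mu(a)$. By the Cauchy--Schwarz inequality over strings,
\[
\Sigma^2\le\Big(\sum_{\mathbf x}\mu^n(\mathbf x)\Big)\sum_{\mathbf x}\frac{\E|p_Z^n(\mathbf x)|^2}{\mu^n(\mathbf x)}=\E\big(M\,|p_Z|_\mu^2\big)^n .
\]
The coordinates of $p_Z$ sum to one, so $|p_Z|_\mu^2=|p_Z-\mu|_\mu^2+2-M$. Using $y\le e^{y-1}$ on each of the two factors gives $M|p_Z|^2_\mu\le\exp|p_Z-\mu|_\mu^2$. Hence
\[
\Sigma^2\le\E\exp\Big(n\,\Big|c-\mu+\sum_iZ_i\phi_i\Big|_\mu^2\Big).
\]
Expand this norm in an orthonormal basis that contains the nonzero $\phi_i$, normalized. The expectation factorizes. For real $y$ and $0\le nb\le1/2$,
\[
\E\exp\big(n|y+\sqrt b\,Z_1|^2\big)=\frac1{1-nb}\exp\Big(\frac{ny^2}{1-nb}\Big)\le\exp(2nb+2ny^2).
\]
Therefore $\Sigma^2\le\exp(2n\sum_ib_i+2n|c-\mu|_\mu^2)$, as claimed.

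\section{Redundancy of the classes $\Lambda_\eta$}\label{app:ex}

For $p=\frac12(q+w)\in\Lambda_\eta$, put $\theta_x=w(x)/\sqrt{q(x)}$. Since $\log^\eta(x+1)\ge1/2$, the constraint on $w$ implies
\[
\sum_x\sqrt x\,\theta_x\le M,\qquad M=2/\sqrt\kappa .
\]
Round each $\theta_x$ down to a multiple $\tilde\theta_x$ of $n^{-1/2}$. Let $\tilde p=\frac12(q+\sqrt q\,\tilde\theta)$, and let $p'$ be $\tilde p$ normalized to total mass one. Using $\log y\le y-1$ twice, and then $\tilde p\ge q/2$, we get
\[
D(p,p')\le\sum_x\Big[p\log\frac p{\tilde p}-p+\tilde p\Big]\le\sum_x\frac{(p-\tilde p)^2}{\tilde p}\le\frac12\sum_x\min\big(\theta_x,n^{-1/2}\big)^2 .
\]
The letters $x\le n^{1/3}$ contribute at most $n^{-2/3}$ to the last sum. The other letters contribute at most $n^{-1/2}\sum_{x>n^{1/3}}\theta_x\le Mn^{-2/3}$. Thus $nD(p,p')=O(n^{1/3})$, uniformly over the class.

The number of possible $p'$ is at most the number of sequences $(z_x)$ of non-negative integers with $\sum_x\sqrt x\,z_x\le M\sqrt n$. For every $s>0$, the logarithm of this number is at most
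\[
sM\sqrt n-\sum_{x\ge1}\log\big(1-e^{-s\sqrt x}\big)\le sM\sqrt n-\int_0^\infty\log\big(1-e^{-s\sqrt x}\big)\,\mathrm dx=sM\sqrt n+\frac2{s^2}\sum_{l\ge1}\frac1{l^3}.
\]
With $s=n^{-1/6}$, this is $O(n^{1/3})$. The uniform mixture of the distributions $(p')^n$ therefore has maximal redundancy $O(n^{1/3})$ over $\Lambda_\eta$.

\end{document}
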